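\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Set}{\mathbf{Set}}
\newcommand{\ovX}[1]{\mathbf{#1}\!\downarrow\!X}
\newcommand{\Ppo}{\Pi_1^{po}X}
\newcommand{\Pop}{\Pi_1^{op}X}
\newcommand{\F}{\mathcal{F}}

\begin{document}

\title{A direct proof of the classification of stratified covers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

The classification of covering spaces has a familiar elementary proof. One lifts paths, checks that the lifts vary continuously, and rebuilds a cover from its monodromy by topologising the union of the fibres. MacPherson saw that the classification has a stratified version, in which the fundamental groupoid is replaced by a category of paths which never move to a deeper stratum. Woolf \cite[Theorem 4.3]{woolf} formulated this for Quinn's homotopically stratified sets with locally $0$ and $1$-connected strata, as two chains of equivalences
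\begin{gather*}
\ovX{Et}\simeq\ovX{UL^{po}}\simeq[\Ppo,\Set]\simeq\ovX{Sh^c},\\
\ovX{Br}\simeq\ovX{UL^{op}}\simeq[\Pop,\Set]\simeq\ovX{Cosh^c}.
\end{gather*}
The first relates stratified \'etale covers, spaces with unique lifting for families of po-paths, representations of the fundamental category, and constructible sheaves. The second is its counterpart for branched covers, reversed paths and cosheaves.

We show that the elementary proof still works, and gives both chains at once. The reason is that the two kinds of cover carry their topology in the same way: a basic neighbourhood of $y$ consists of the points which can be reached from $y$ along po-paths over a small open set. This has three consequences.
\begin{itemize}
\item One argument lifts families of paths to covers of either kind, with any parameter space --- see Proposition \ref{families}.
\item One construction turns a covariant or contravariant functor into a cover, without passing through sheaves or cosheaves --- see Proposition \ref{realise}.
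\item The equivalences need no further checking, since we have two fully faithful functors with essentially surjective composite --- see Theorem \ref{main}.
\end{itemize}
We derive the local input directly from the axioms on pairs of strata. The only outside results used are path lifting for ordinary coverings and the correspondence between sheaves and \'etale spaces.

Two points in the statement need correcting, and we give a counterexample for each. First, \cite{woolf} takes the morphisms of the two lifting categories to be continuous maps, and then the theorem fails even when $X$ is a point. Lifting properties determine the paths in a space but not its topology. We keep all the objects and require the morphisms to be continuous along po-paths. Alternatively one may keep the morphisms and normalise the topology of the objects, and we prove this version too.

Second, the proof in \cite{woolf} uses Quinn's neighbourhood retraction theorem \cite[Proposition 3.2]{quinn}, which concerns metric spaces, and some hypothesis of this sort is necessary. We assume only that $X$ is first countable. Our proof also applies, with no countability assumption, whenever the conclusion of Quinn's theorem holds. It therefore covers every space which the original argument does.

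\subsection{Structure of the paper}

In \S\ref{fund} we recall the fundamental category and isolate the local property we need, the existence of small stars. We verify it for homotopically stratified sets in \S\ref{hss}. The classification is proved in \S\ref{covers}, and the two counterexamples are in \S\ref{examples}. Appendix \ref{cosheaves} translates between branched covers and constructible cosheaves.

\subsection{Related work}

MacPherson's theorem was published by Treumann \cite{treumann} for topologically stratified spaces, with a tameness condition on homotopies. Curry and Patel \cite{cp} classify constructible cosheaves and stratified coverings of conically stratified spaces by means of a van Kampen theorem. Lurie \cite[Appendix A]{lurie} and Porta and Teyssier \cite{pt} prove $\infty$-categorical versions. All of these use conical charts. Haine, Porta and Teyssier \cite{hpt} dispense with charts, but define the exit path category through sheaves rather than paths. The only earlier proof we know for homotopically stratified sets is Woolf's. It imports Quinn's theorem, treats the two kinds of cover separately, and goes round two cycles of four constructions, leaving the reader to check that these give equivalences.

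Several of our ingredients are borrowed. Stars are a variant of the neighbourhoods in \cite[Lemma 4.1]{woolf}, whose conical analogue is in \cite{cp}. The lifting of single paths follows \cite[Proposition 4.2]{woolf}. The idea of pushing a path off a stratum comes from \cite[Lemma 3.2]{woolf}, and Miller \cite{miller} has a much stronger parametrised version. The topology in Proposition \ref{realise} is the classical one \cite{spanier,brown}, which Fajstrup \cite{fajstrup} adapted to directed spaces. The proof of Proposition \ref{families} extends the usual argument for local homeomorphisms, for which see \cite{kmt}. Complete spreads are due to Fox \cite{fox}, and their relation to cosheaves to Funk \cite{funk}.

\section{The fundamental category}
\label{fund}

Throughout, $X$ is a \emph{filtered space} with finitely many strata. That is, $X$ is partitioned into finitely many partially ordered subspaces, the strata, and for each stratum $T$ the union of the strata $S\le T$ is closed. The union of the strata $\ge S$ is then open. We pre-order the points of $X$ by their strata, and filter open subsets by intersecting them with the strata. No separation axioms are assumed. Subspaces and products have their usual topologies, and $I=[0,1]$.

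A \emph{po-path} is a path $\gamma$ with $\gamma(s)\le\gamma(t)$ for $s\le t$. Its reverse $\overline\gamma$ is an \emph{op-path}. Homotopies of such paths always fix the end points and pass through paths of the same kind. The \emph{fundamental category} $\Ppo$ has the points of $X$ as objects and the homotopy classes of po-paths as morphisms. Using op-paths gives its opposite $\Pop$. Two facts follow at once from the definitions.
\begin{description}
\item[P1] A po-path spends consecutive intervals $[0,t_0],(t_0,t_1],\dots,(t_{n-1},1]$ in strata $S_0<S_1<\dots<S_n$. Here $t_0=0$ is allowed.
\item[P2] A po-path with both ends in one stratum lies in that stratum. Its class is invertible, with inverse given by the reverse path.
\end{description}

\begin{definition}
Let $O\subset X$ be open and $x\in O$. A \emph{star at $x$ in $O$} is an open set $U$, with $x\in U\subset O$, such that for each $z\in U$ there is a po-path in $U$ from $x$ to $z$, and any two such paths are homotopic in $O$. When $O=X$ we just say a \emph{star at $x$}. We say $X$ \emph{has small stars} if there is a star at $x$ in $O$ for all $O$ and all $x\in O$.
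\end{definition}

If $X$ has small stars then so does each open subset, and the stars at $x$ form a basis of neighbourhoods of $x$. Suppose $U$ is a star at a point $x$ of the stratum $S$. Then every point of $U$ is $\ge x$. By P2, the set $U\cap S$ is path-connected and $U$ is a star at each of its points.

For an open set $U\ni x$, let $X(x,U)$ be the set of end points of po-paths in $U$ starting at $x$.

\begin{lemma}
\label{shrink}
Suppose $X(x,U)$ is a neighbourhood of $x$ for all open $U$ and all $x\in U$, as it is when $X$ has small stars. Let $x\in U\subset O$, with $U$ and $O$ open. If any two po-paths in $U$ from $x$ to a common end point are homotopic in $O$, then $X(x,U)$ is a star at $x$ in $O$.
\end{lemma}
\begin{proof}
The set $X(x,U)$ is open because it contains $X(z,U)$ for each of its points $z$. It contains the whole of any po-path in $U$ starting at $x$.
\end{proof}

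\section{Homotopically stratified sets}
\label{hss}

\begin{definition}[Quinn \cite{quinn}]
The filtered space $X$ is a \emph{homotopically stratified set} if the following hold for each pair of strata $S<T$.
\begin{description}
\item[H1] There are a neighbourhood $N_T$ of $S$ in $S\cup T$ and a continuous map $h_T:N_T\times I\to S\cup T$ with $h_T(z,1)=z$ and $h_T(z,0)\in S$. Moreover $h_T(z,t)=z$ for $z\in S$, and $h_T(z,t)\in T$ for $z\in T$ and $t>0$.
\item[H2] Evaluation at $0$ is a fibration from the space of paths $\gamma$ with $\gamma(0)\in S$ and $\gamma(0,1]\subset T$ to $S$.
\end{description}
\end{definition}

We will not need the strata to be connected. We use H2 to reduce to two strata, and then H1 to reduce to one.

\begin{lemma}
\label{push}
Let $X$ be a first countable homotopically stratified set. A po-path $\gamma$ in an open set $U$ is homotopic in $U$ to one which meets only the strata of its end points.
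\end{lemma}
\begin{proof}
Suppose $\gamma$ meets at least three strata, the last two being $S$ on $(a,b]$ and $T$ on $(b,1]$. By induction it is enough to remove $S$. Choose a basis $U=U_1\supset U_2\supset\cdots$ of open neighbourhoods of $\gamma(a)$. Choose $b=s_1>s_2>\cdots$ tending to $a$ with $\gamma[a,s_n]\subset U_n$.

Starting from $\gamma|_{[b,1]}$, use H2 to lift $\gamma$ backwards over each interval $[s_{n+1},s_n]$ in turn. This gives a continuous $\eta:(a,b]\times I\to S\cup T$ with
\[
\eta(s,0)=\gamma(s),\qquad \eta(s,t)\in T\ \text{ for } t>0,\qquad \eta(b,t)=\gamma(b+t(1-b)).
\]
By compactness $\eta$ maps some $[s_{n+1},s_n]\times[0,\epsilon_n]$, with $\epsilon_n>0$, into $U_n$. Take a continuous $\epsilon:(a,b]\to(0,1)$ with $\epsilon\le\epsilon_n$ on $[s_{n+1},s_n]$. For $u\in I$ put
\[
\gamma_u(s)=\begin{cases}
\gamma(s)& 0\le s\le a,\\
\eta(s,u\epsilon(s))& a<s\le b,\\
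\eta\left(b,\,u\epsilon(b)+(1-u\epsilon(b))\frac{s-b}{1-b}\right)& b\le s\le 1.
\end{cases}
\]
This is continuous in $(u,s)$, including along $s=a$, because $\gamma_u(a,s_n]\subset U_n$ for all $u$. It is a homotopy in $U$ with $\gamma_0=\gamma$, and $\gamma_u(a,1]\subset T$ for $u>0$.
\end{proof}

\begin{proposition}
\label{stars}
A first countable homotopically stratified set with locally path-connected and locally simply-connected strata has small stars.
\end{proposition}
\begin{proof}
Let $x$ lie in the stratum $S$ and the open set $O$. Choose a simply-connected neighbourhood $V$ of $x$ in $O\cap S$. There are finitely many strata $T>S$, and each $h_T$ fixes $x$ at all times. So by compactness of $I$ there is an open $U$, with $x\in U\subset O$, which meets only strata $\ge S$ and satisfies
\[
U\cap S\subset V,\qquad h_T(z,I)\subset O,\qquad h_T(z,0)\in V
\]
for all $T>S$ and $z\in U\cap T$. (In particular we require $U\cap T\subset N_T$.)

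Each $z\in U$ is reached from $x$ by a po-path in $O$, namely a path in $V$ followed, if $z\in T>S$, by $h_T(z,-)$. Thus $X(x,O)$ is always a neighbourhood of $x$. By Lemma \ref{shrink} it remains to show that any two po-paths in $U$ from $x$ to $z$ are homotopic in $O$.

If $z\in S$ both paths lie in $V$, and this is clear. Suppose $z\in T>S$, and let $\gamma$ be one of the paths. By Lemma \ref{push} we may assume it lies in $U\cap(S\cup T)$. The map
\[
I^2\to O:(s,t)\mapsto h_T(\gamma(s),t)
\]
is order-preserving in each variable. So the linear homotopy between the two edge routes from $(0,0)$ to $(1,1)$ maps to a homotopy through po-paths. One route gives a constant path followed by $\gamma$. The other gives a path in $V$ from $x$ to $h_T(z,0)$, followed by $h_T(z,-)$. As $V$ is simply-connected, the class of the latter depends only on $z$.
\end{proof}

\begin{remark}
\label{global}
Suppose each stratum $S$ has a neighbourhood in $X$ with a single deformation $h$ as in H1, keeping every point in its own stratum for $t>0$. This is what \cite{woolf} takes from Quinn's theorem. Then the last paragraph of the proof applies with $h$ in place of $h_T$, without using Lemma \ref{push}. So in this case first countability is not needed.
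\end{remark}

\section{Stratified covers}
\label{covers}

In this section $X$ is any filtered space with small stars. Coverings may have empty fibres, and $\pi_0$ denotes the set of connected components.

A continuous map $p:Y\to X$ is a \emph{spread} if the components of the sets $p^{-1}U$, for $U$ open in $X$, are open and form a basis for $Y$. In particular $Y$ is then locally connected. A spread is \emph{uniquely-complete} if
\[
p^{-1}x\to\lim_{U\ni x}\pi_0(p^{-1}U)
\]
is bijective for each $x$. Suppose $p$ is a covering over each stratum. It is a \emph{stratified \'etale cover} if it is a local homeomorphism, and a \emph{stratified branched cover} if it is a uniquely-complete spread. With continuous maps over $X$, these form the categories $\ovX{Et}$ and $\ovX{Br}$.

We treat the two cases together. A \emph{cover} is a stratified cover of either kind. A \emph{directed} path means a po-path in the \'etale case and an op-path in the branched case. A path in a space over $X$ is a po-path, an op-path or directed when its projection is.

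\begin{lemma}
\label{paths}
A directed path $\gamma$ in $X$ has a unique lift to a cover starting at any given point $y$ over $\gamma(0)$.
\end{lemma}
\begin{proof}
By P1 we may assume that $\gamma$ lies in one stratum, except perhaps for its first point in the \'etale case and its last point in the branched case.

In the \'etale case a local inverse of $p$ at $y$ gives a lift near $0$, and any lift starting at $y$ agrees with this near $0$. It extends uniquely over $(0,1]$ since $p$ is a covering over the stratum.

In the branched case there is a unique lift over $[0,1)$. For each open $U\ni\gamma(1)$ this eventually stays in one component $\alpha_U$ of $p^{-1}U$. Since $Y$ is a spread, a point over $\gamma(1)$ extends the lift continuously if and only if it lies in every $\alpha_U$. By unique completeness exactly one point does.
\end{proof}

For a space $Y$ over $X$, a point $y\in Y$ and an open $U\ni p(y)$, let $Y(y,U)$ be the set of end points of po-paths in $p^{-1}U$ starting at $y$. Note that we use po-paths here in both cases. Say $Y$ has the \emph{path topology} if, for each $y$, the sets $Y(y,U)$ form a basis of neighbourhoods of $y$.

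\begin{lemma}
\label{charts}
Let $Y$ be a cover and $y\in Y$. For every sufficiently small star $U$ at $p(y)$, the set $W=Y(y,U)$ is open and has the following properties.
\begin{enumerate}
\item[(a)] A directed path in $p^{-1}U$ which starts in $W$ stays in $W$.
\item[(b)] If $z$ is the end of a directed path in $W$ starting at $y$, then the sets $W\cap p^{-1}U'$, for open $U'\ni p(z)$, form a basis of neighbourhoods of $z$.
\end{enumerate}
In particular, $Y$ has the path topology.
\end{lemma}
\begin{proof}
In the \'etale case let $W_0\ni y$ be an open set mapped homeomorphically onto an open set $U_0$, and take $U\subset U_0$. By uniqueness of lifts, a po-path in $p^{-1}U$ which starts in $W_0$ stays there. As $U$ is a star, $W=W_0\cap p^{-1}U$. This maps homeomorphically onto $U$, and (a) and (b) follow.

In the branched case the fibres are discrete. So $y$ lies in a component $W_0$ of some $p^{-1}U_0$ which contains no other point of its fibre. We claim that
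\begin{equation}
\label{component}
W_0\cap p^{-1}U=Y(y,U)=\text{the component of $y$ in $p^{-1}U$}
\end{equation}
for each star $U\subset U_0$ at $p(y)$. Each set clearly contains the middle one, and the first contains the last. Given $w$ in the first, lift an op-path in $U$ from $p(w)$ to $p(y)$, starting at $w$. The lift stays in $W_0$, so it ends at $y$. Its reverse shows that $w\in Y(y,U)$, proving the claim. Hence $W$ is open and (a) holds.

The path in (b) projects to an op-path starting at $p(y)$, in a set whose points are all $\ge p(y)$. This projection therefore lies in one stratum. Lifting its reverse gives a bijection from the fibre over $p(z)$ to that over $p(y)$, which takes points of $W$ to points of $W$. So $z$ is the only point of $W$ in its fibre, and \eqref{component} applies with $z$ and $W$ in place of $y$ and $W_0$. Thus $W\cap p^{-1}U'$ is the component of $z$ in $p^{-1}U'$ for each star $U'\subset U$ at $p(z)$. These components form a basis at $z$.

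For the last statement take $z=y$ in (b). The set $W\cap p^{-1}U'$ contains $Y(y,U')$, and the latter is open, whenever $U'\subset U$ is a star at $p(y)$.
\end{proof}

A \emph{family} of directed paths, parametrised by a space $A$, is a continuous map $f:A\times I\to X$ with each $f(a,-)$ directed.

\begin{proposition}
\label{families}
Let $Y$ be a cover and $f$ a family of directed paths. Each continuous lift of $f(-,0)$ extends uniquely to a continuous lift of $f$.
\end{proposition}
\begin{proof}
Lifting each path gives the only candidate $g:A\times I\to Y$. Fix $a\in A$. Suppose $g$ is discontinuous at some $(a,s)$, and let $t$ be the infimum of such $s$. Apply Lemma \ref{charts} to $y=g(a,t)$, obtaining $U$ and $W$. Choose a neighbourhood $J=[t_0,t_1]$ of $t$ in $I$ with $g(a,J)\subset W$.

Either $t_0<t$ or $t_0=0$, so $g(-,t_0)$ is continuous at $a$. Hence $a$ has a neighbourhood $A'$ with $g(A',t_0)\subset W$ and $f(A'\times J)\subset U$. By (a) we have $g(A'\times J)\subset W$. Since $pg=f$ is continuous, (b) now shows that $g$ is continuous at $(a,s)$ for every $s\ge t$ in the interior of $J$ relative to $I$. This contradicts the choice of $t$.
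\end{proof}

Let $\ovX{UL^{po}}$ and $\ovX{UL^{op}}$ have as objects the spaces over $X$ with this unique lifting property for families of po-paths, respectively op-paths, parametrised by CW-complexes. The morphisms are the \emph{po-continuous} functions over $X$, meaning those whose composite with every po-path is continuous. Such a function $\phi:Y\to Y'$ satisfies $\phi(Y(y,U))\subset Y'(\phi(y),U)$. So between spaces with the path topology, the po-continuous functions are exactly the continuous ones.

An object $Y$ of either category has a \emph{monodromy} functor $MY$, on $\Ppo$ or $\Pop$ respectively. It sends a point to its fibre, and a directed path to transport along its lifts. To see that this respects homotopy, lift a homotopy as a family with constant starting point. The end points trace out a lift of a constant path, which is constant by uniqueness.

\begin{proposition}
\label{realise}
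Each functor $F:\Ppo\to\Set$ is the monodromy of a stratified \'etale cover. Each functor $F:\Pop\to\Set$ is the monodromy of a stratified branched cover, in which $p^{-1}x\to\pi_0(p^{-1}U)$ is bijective for every star $U$ at $x$.
\end{proposition}
\begin{proof}
Let $Y=\coprod_xF(x)$, with the evident projection $p$. For a po-path $\gamma$ from $p(y)$ to $p(z)$, write $y\to_\gamma z$ if $F(\gamma)y=z$ in the \'etale case, and if $y=F(\overline\gamma)z$ in the branched case. For open $U\ni p(y)$ put
\[
B(y,U)=\{z\mid y\to_\gamma z\text{ for some po-path $\gamma$ in $U$}\}.
\]
If $z\in B(y,U)$ then $B(z,U)\subset B(y,U)$. So these sets are a basis for a topology making $p$ continuous, and those with $U$ a star at $p(y)$ form a basis at $y$.

For each directed $\gamma$ the lift $t\mapsto F(\gamma|_{[0,t]})y$ is continuous. Indeed, after reversing it in the branched case, we have a function $\lambda$ over a po-path $\delta$ with $\lambda(s)\to_{\delta|[s,t]}\lambda(t)$ for $s\le t$. Fix $t$ and an open $U\ni\delta(t)$. For $s\ge t$ close to $t$ we have $\lambda(s)\in B(\lambda(t),U)$ by definition. For $s\le t$ close to $t$ the same holds, because $\delta|_{[s,t]}$ lies in one stratum by P1 and can be reversed by P2. It follows that each $B(y,U)$ is path-connected. It also follows that $Y$ has monodromy $F$, once we know it is a cover.

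Let $U$ be a star at a point $x$ of the stratum $S$. The po-paths in $U$ from $x$ to any given point all define the same morphism, and this is invertible if the point is in $S$. We read off the remaining properties from this.
\begin{itemize}
\item The sets $B(y,U)\cap p^{-1}S$, for $y\in F(x)$, partition $p^{-1}(U\cap S)$, and each maps bijectively onto $U\cap S$. As this holds for all stars at points of $S$, the map $p^{-1}S\to S$ is open. Hence it is a covering.
\item In the \'etale case each $B(y,U)$ maps bijectively onto $U$. So $p$ is open, and is a local homeomorphism.
\item In the branched case the connected open sets $B(y,U)$, for $y\in F(x)$, partition $p^{-1}U$. So they are its components, and $Y$ is a spread. Moreover $F(x)\to\pi_0(p^{-1}U)$ is bijective for every star $U$ at $x$, so $Y$ is uniquely-complete.\qedhere
\end{itemize}
\end{proof}

Write $\ovX{Sh^c}$ for the category of sheaves of sets which are locally constant on each stratum, and $\ovX{Cosh^c}$ for that of spatial cosheaves which are locally constant on each stratum. The latter terms are defined in Appendix \ref{cosheaves}.

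\begin{theorem}
\label{main}
Let $X$ be a first countable homotopically stratified set with locally path-connected and locally simply-connected strata, or more generally any filtered space with small stars. There are equivalences
\begin{gather*}
\ovX{Et}\simeq\ovX{UL^{po}}\simeq[\Ppo,\Set]\simeq\ovX{Sh^c},\\
\ovX{Br}\simeq\ovX{UL^{op}}\simeq[\Pop,\Set]\simeq\ovX{Cosh^c}.
\end{gather*}
These also hold if the lifting categories are instead defined using continuous maps, with their objects required to have the path topology.
\end{theorem}
\begin{proof}
In the first case $X$ has small stars by Proposition \ref{stars}. By Proposition \ref{families} there are functors
\[
\ovX{Et}\hookrightarrow\ovX{UL^{po}}\xrightarrow{M}[\Ppo,\Set],\qquad
\ovX{Br}\hookrightarrow\ovX{UL^{op}}\xrightarrow{M}[\Pop,\Set].
\]
The inclusions are fully faithful because covers have the path topology. A function over $X$ is po-continuous if and only if it takes lifts of directed paths to lifts, that is, if and only if it commutes with transport. So $M$ is fully faithful too. The composites are essentially surjective by Proposition \ref{realise}. Therefore all four functors are equivalences.

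Sheaves on $X$ are equivalent to local homeomorphisms to $X$, compatibly with restriction to subspaces, and the locally constant sheaves correspond to the coverings \cite[Chapter II]{mm}. Hence $\ovX{Sh^c}\simeq\ovX{Et}$. The equivalence $\ovX{Cosh^c}\simeq\ovX{Br}$ is Lemma \ref{display} together with Proposition \ref{constructible}.

Finally, the objects with the path topology form a full subcategory of each lifting category. It contains the covers, and its morphisms are the continuous maps. This gives the last statement.
\end{proof}

When $X$ is first countable, so is every cover, by Lemma \ref{charts}. The convention in \cite{woolf} that all spaces are compactly generated then makes no difference to the theorem.

\section{Two counterexamples}
\label{examples}

These examples explain the two corrections made in the introduction. They are not used in the proof.

\begin{example}
Let $X$ be a point. A space has either unique lifting property exactly when all paths in it are constant. Such spaces, with continuous maps, do not form a category equivalent to $\Set$. For let $K=\{0,1,\frac12,\frac13,\dots\}\subset\mathbb{R}$. The identity map from $K$ with the discrete topology to $K$ is both monic and epic, but is not invertible.
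\end{example}

\begin{example}
We construct a compactly generated homotopically stratified set, with locally contractible strata, for which monodromy is not an equivalence. Let $Q=(0,1]\times[0,1]$, with coordinates $(r,\theta)$, and put $S=\{\theta=0\}$ and $T=\{\theta>0\}$. Let $X=Q\cup\{v\}$, with $Q$ open and topologised as usual. The open neighbourhoods of $v$ are the sets $\{v\}\cup G$, where $G$ is open in $Q$, contains some $(0,\delta)\times\{0\}$, and is such that $G\cup S$ is a neighbourhood of $S$ in $Q$. The strata are $\{v\}<S<T$.

A sequence in $S$ with $r\to0$ converges to $v$. So does any sequence in $T$ which converges to a point of $S$. Hence the complement of a sequentially closed set omitting $v$ is a neighbourhood of $v$. Thus $X$ is sequential, and so compactly generated, though it is not Hausdorff. The axioms H1 and H2 are clear for $\{v\}\cup S\cong I$ and for $S\cup T=Q$. For $\{v\}\cup T$, axiom H2 is trivial, and H1 holds with $h((r,\theta),t)=(r,t\theta)$ for $t>0$ and $h(-,0)=v$.

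Let $H:I^2\to X$ be a homotopy of po-paths from $v$ to a point of $T$. A sequence in $T$ with $r\to0$ has no limit in $X$. So by compactness there is $r_0>0$ such that $r\ge r_0$ on $H(I^2)\cap T$. If the path $H(u,-)$ meets $S$, it must leave $S$ at a point with $r\ge r_0$, and so must pass through $(r_0/2,0)$. The set of $u$ for which $H(u,-)$ meets $S$ is therefore the projection of the compact set $H^{-1}(r_0/2,0)$. It is also the projection of the open set $H^{-1}\{r<r_0\}$. So whether a path meets $S$ is a homotopy invariant.

Every neighbourhood of $v$ contains two po-paths from $v$ to some $(r,\theta)\in T$, of which only one meets $S$. One is $h((r,\theta),-)$, and the other runs along $S$ to $(r,0)$ and then increases $\theta$. In an \'etale cover, two sufficiently small paths of this kind have lifts from a given point over $v$ which end at the same point. Taking the given point to be the identity of $v$, we see that the functor $\Ppo(v,-)$ is not the monodromy of any stratified \'etale cover.
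\end{example}

\appendix

\section{Cosheaves and complete spreads}
\label{cosheaves}

A \emph{precosheaf} $\F$ is a covariant functor from the open subsets of $X$ to sets. Its \emph{costalk} at $x$ is $\F_x=\lim_{U\ni x}\F(U)$. Its \emph{display space} $D\F$ is $\coprod_x\F_x$, with basic open sets
\[
U(\alpha)=\{\beta\in\F_x\mid x\in U,\ \beta_U=\alpha\},\qquad\alpha\in\F(U).
\]
It is \emph{spatial} if each $U(\alpha)$ is non-empty and connected. In the other direction, a space $Y$ over $X$ gives a precosheaf $CY:U\mapsto\pi_0(p^{-1}U)$. The next lemma is the part of \cite[Appendix B]{woolf} and \cite{funk} that we need.

\begin{lemma}
\label{display}
The functors $C$ and $D$ are inverse equivalences between uniquely-complete spreads and spatial precosheaves.
\end{lemma}
\begin{proof}
If $\F$ is spatial, the non-empty connected open sets $U(\alpha)$ partition $p^{-1}U$, so they are its components. Hence $D\F$ is a spread and $CD\F\cong\F$. Unique completeness is then the definition of the costalk. If $Y$ is a uniquely-complete spread, $Y\to DCY$ is a bijection taking each component $\alpha$ of $p^{-1}U$ to $U(\alpha)$. So it is a homeomorphism, and $CY$ is spatial. Both isomorphisms are natural.
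\end{proof}

On locally connected spaces $\pi_0$ is left adjoint to the discrete space functor, so it preserves the colimits given by open covers. Thus spatial precosheaves are automatically cosheaves.

As in \cite{woolf}, the restriction of $\F$ to a stratum $S$ is
\[
\F_S(V)=\lim_{N\supset V}\F(N),
\]
where $V$ is open in $S$ and $N$ is open in $X$. It has the same costalks as $\F$. It is \emph{locally constant} if each point of $S$ has a neighbourhood in which $\F_S(V')\to\F_S(V)$ is bijective for all non-empty connected open sets $V'\subset V$.

For the homotopically stratified sets of Theorem \ref{main}, this says exactly that $\F_S$ is locally isomorphic to a constant cosheaf. Indeed, the components $V_i$ of $V$ have disjoint neighbourhoods $V_i\cup\bigcup_{T>S}h_T(-,0)^{-1}V_i$ in $X$, so that $\F_S(V)=\coprod_i\F_S(V_i)$.

\begin{proposition}
\label{constructible}
Suppose $X$ has small stars. Let $Y$ be a uniquely-complete spread and $\F=CY$. Then $Y$ is a covering over every stratum if and only if every $\F_S$ is locally constant.
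\end{proposition}
\begin{proof}
Suppose $Y$ is a covering over every stratum. By the equivalence $\ovX{Br}\simeq[\Pop,\Set]$, whose proof did not use this appendix, $Y$ is isomorphic to a cover from Proposition \ref{realise}. So $\F_x\to\F(U)$ is bijective for every star $U$ at $x$. Let $U$ be a star at a point of $S$, let $V\subset U\cap S$ be connected and open in $S$, and let $x\in V$. Then $U$ is a star at $x$. For any open $N$ with $V\subset N\subset U$, Lemma \ref{shrink} shows that $X(x,N)$ is a star at $x$. It contains $V$, which is path-connected. Thus stars at $x$ are cofinal among the neighbourhoods of $V$, and $\F_S(V)\to\F(U)$ is bijective. Hence $\F_S$ is locally constant.

For the converse we may assume, by downward induction, that $Y$ is a covering over each stratum above $S$. Let $x\in S$, and let $V$ be a connected open neighbourhood of $x$ in $S$ as in the definition of local constancy. Then $p^{-1}z\to\F_S(V)$ is bijective for each $z\in V$. So $p^{-1}V$ is partitioned by the images of sections $\sigma_\beta$, for $\beta\in\F_S(V)$. If $V'\subset V$ is connected and open, and $N\supset V'$, then $\sigma_\beta(V')$ lies in one component of $p^{-1}N$, since $\F_S(V')\cong\F_S(V)$. Thus each $\sigma_\beta$ is continuous.

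Let $O$ be the open set consisting of $V$ and the strata above $S$, and let $U$ be a star at $x$ in $O$. We claim that for each open $N\supset V$ there is a locally constant function
\[
\rho:p^{-1}U\to\pi_0(p^{-1}N)
\]
sending each point over $U\cap S$ to its own component. Granting this, two points over $S$ in the same component of $p^{-1}U$ have the same image in $\F_S(V)$, and so lie on the same section. Each connected set $\sigma_\beta(U\cap S)$ is then the intersection of $p^{-1}S$ with a component of $p^{-1}U$. It is therefore open in $p^{-1}S$, and $U\cap S$ is evenly covered.

To prove the claim, note that $Y$ is a stratified branched cover over the open set $O-S$. Let $w$ lie over $U-S$, and let $\gamma$ be an op-path in $O$ from $p(w)$ to $x$. Since $\gamma$ meets $S$ only within $V$, there is a $t$ with $\gamma(t)\notin S$ and $\gamma[t,1]\subset N$. Lift $\gamma|_{[0,t]}$ starting at $w$, and take the component of its end point in $p^{-1}N$. This component is independent of $t$. It is also unchanged by homotopies of $\gamma$ in $O$, because the same $t$ serves for nearby paths and Proposition \ref{families} applies over $O-S$. Since $U$ is a star in $O$, all paths $\gamma$ in $U$ give the same component, and we call it $\rho(w)$.

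If $w$ lies over $z\in U-S$, take an open $U'$ with $z\in U'\subset U-S$. Each point of the neighbourhood $Y(w,U')$ is joined to $w$ by an op-path over $U'$, whose projection can serve as the first part of $\gamma$. So $\rho$ is constant on this neighbourhood. If $w$ lies over $z\in U\cap S$, take a star $U'\subset U\cap N$ at $z$. For a point over $U'-S$ we can let $\gamma$ run to $z$ in $U'$ and then to $x$ in $U\cap S$, and take $t=0$. So $\rho$ sends every point of $p^{-1}U'$ to its own component in $p^{-1}N$, and is again constant near $w$.
\end{proof}

\end{document}
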